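\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\def\vF{\vec{F}}
\def\vG{\vec{G}}
\def\vH{\vec{H}}
\def\Ex{\mathbb{E}}
\def\pr{\mathbb{P}}
\def\one{\mathbf{1}}

\begin{document}
\title{A tight bound for complete subdivisions in digraphs of large outdegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhn, Osthus and Young showed that in a digraph on $n$ vertices, minimum
outdegree $d$ forces a subdivision of a complete digraph on
$\lfloor d^2/(8n^{3/2})\rfloor$ vertices. We improve this to
$\lfloor c\sqrt{d/\log(2n/d)}\rfloor$, where $c>0$ is an absolute constant, and
give a construction showing that this is the correct order of magnitude for all
$d\le n/2$. In particular, for fixed $\ell\ge 3$ the minimum outdegree needed to
force a subdivision of the complete digraph on $\ell$ vertices is
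$\Theta(\log n)$. The previous upper bound was $O(n^{3/4})$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

For undirected graphs, the degree needed to force a subdivision of $K_\ell$ is
known up to a constant factor. Mader~\cite{Mader67} proved that it does not depend
on the order of the host graph, and it is $\Theta(\ell^2)$ by results of Bollob\'as
and Thomason~\cite{BT} and of Koml\'os and Szemer\'edi~\cite{KS}. For digraphs, the
central question is the following.

\begin{conj}[\textbf{Mader~\cite{Mader85}}]\label{conj}
For each $\ell$, all digraphs of sufficiently large minimum outdegree contain a
subdivision of the transitive tournament of order~$\ell$.
\end{conj}

This is open for $\ell\ge 5$. Subdivisions of various sparser digraphs were found
in~\cite{ACHLMT,GSS}, and Lochet~\cite{Lochet} proved the version of the conjecture
for immersions. See~\cite{Steiner} for recent progress on regular digraphs.

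If we ask for a subdivision of a complete digraph (in which all ordered pairs of
distinct vertices are edges), then the order of the host digraph does matter. Let
$f(n,d)$ be the largest $\ell$ such that every digraph with $n$ vertices and minimum
outdegree at least $d$ contains a subdivision of the complete digraph of
order~$\ell$. Thomassen's digraphs without even directed cycles~\cite{Thomassen}
show that $f(n,d)\le 2$ for $d\le\frac12\log_2 n$. In the other direction, K\"uhn,
Osthus and Young~\cite{KOY} proved that
\begin{equation}\label{eq:KOY}
f(n,d)\ge \lfloor d^2/(8n^{3/2})\rfloor .
\end{equation}
For tournaments, Gir\~ao, Popielarz and Snyder~\cite{GPS} later showed that minimum
outdegree $(2+o(1))\ell^2$ forces a subdivision of the complete digraph of
order~$\ell$. For general digraphs, \eqref{eq:KOY} is the best bound we are aware
of, and it gives no information when $d\le n^{3/4}$. We prove the following, where
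$|\vF|$ and $e(\vF)$ are the numbers of vertices and edges of~$\vF$.

\begin{thm}\label{thm:main}
Suppose that $\vG$ is a digraph with $n$ vertices and minimum outdegree at least
$d\ge1$. Then $\vG$ contains a subdivision of every digraph $\vF$ with
$|\vF|+e(\vF)\le d/(640\log_2(2n/d))$. In particular,
$$f(n,d)\ge\left\lfloor\sqrt{\frac{d}{640\log_2(2n/d)}}\right\rfloor .$$
\end{thm}

The logarithmic factor cannot be removed, even if $d$ is polynomial in~$n$.

\begin{thm}\label{thm:example}
For all integers $n,d$ with $1\le d\le n/2$ we have
$$f(n,d)\le 25\left\lceil\sqrt{\frac{d}{\log_2(2n/d)}}\right\rceil .$$
\end{thm}

Together, the two theorems determine $f(n,d)$ up to an absolute constant factor
whenever $d\le n/2$. (Denser digraphs were studied by Jagger~\cite{Jagger}.) We have
not optimized the constants. As it stands, Theorem~\ref{thm:main}
implies~\eqref{eq:KOY} for all $d\le n/3$, and for larger $d$ both bounds have
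order~$\sqrt n$.

By Theorem~\ref{thm:main}, minimum outdegree $640\ell^2\log_2 n$ forces a
subdivision of the complete digraph of order~$\ell$. So Thomassen's construction is
optimal up to a constant factor for every fixed $\ell\ge3$. We do not settle
Conjecture~\ref{conj}, but it follows that a digraph of minimum outdegree $d$ with no
subdivision of the transitive tournament of order $\ell$ must have order exponential
in $d/\ell^2$.

Theorem~\ref{thm:main} is deduced from Lemma~\ref{lemma:subgraph}. This provides a
subdigraph $\vH$ and many vertices $y$ such that any given vertex of $\vH$ can reach
$y$ through a sparse random set of vertices with probability at least $1/7$. We then
colour $\vH$ at random and route each edge of $\vF$ through a colour class of its
own. Thus, in contrast to~\cite{KOY}, we need no control over the lengths of the
dipaths. We find $\vH$ by minimizing a potential which rewards small order and
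penalizes vertices of small outdegree.

Several ideas behind this have precedents. The strategy of discarding all vertices
which can reach a given vertex, in order to obtain a smaller subdigraph with similar
outdegrees, comes from~\cite{KOY}. The extremal choice of $\vH$ is in the spirit of
the expanders of~\cite{KS}. Random colourings of digraphs of logarithmic outdegree
were used by Alon and Linial~\cite{AL}, and paths through random vertex sets are a
standard tool in undirected expanders (see e.g.~\cite{BM}). The exponential weighting
in Lemma~\ref{lemma:weight} is the `ghost field' of percolation theory
(see~\cite{AB}). Finally, the construction for Theorem~\ref{thm:example} obtains
large outdegree by sending edges to all ancestors in a tree, as does a construction
of DeVos, McDonald, Mohar and Scheide~\cite{DMMS}.

\section{Proof of Theorem~\ref{thm:main}}

All our digraphs are finite and have no loops or parallel edges, but two vertices may
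be joined in both directions. We write $N^+(v)$ for the outneighbourhood of $v$,
$\delta^+(\vG)$ for the minimum outdegree of $\vG$, and $\vG[X]$ for the subdigraph
induced by~$X$. A \emph{subdivision} of $\vF$ consists of distinct \emph{branch
vertices}, one for each vertex of $\vF$, and for each edge of $\vF$ a dipath joining
the corresponding branch vertices in the same direction. These dipaths must be
internally disjoint, and none of their inner vertices may be a branch vertex.

Let $\vH$ be a digraph and $R\subseteq V(\vH)$. An \emph{$R$-dipath} is a dipath
whose inner vertices all lie in~$R$. Given $y\in V(\vH)$, let $I_R(y)$ be the set of
all $x$ for which $\vH$ contains an $R$-dipath from $x$ to~$y$. Thus $y\in I_R(y)$,
the set $I_R(y)$ increases with $R$, and
\begin{equation}\label{eq:closed}
\text{if $u=y$ or $u\in I_R(y)\cap R$, then all inneighbours of $u$ lie in $I_R(y)$.}
\end{equation}

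A \emph{$p$-random subset} of a set contains each element independently with
probability~$p$. A function $g$ on subsets is \emph{decreasing} if $g(R)\ge g(R')$
whenever $R\subseteq R'$, and \emph{increasing} if $-g$ is decreasing. The only
result we need to quote is the following.

\begin{thm}[\textbf{Harris' inequality~\cite{Harris}}]\label{thm:Harris}
Let $R$ be a $p$-random subset of a finite set. If $g_1,\dots,g_r$ are non-negative
and decreasing, then $\Ex\prod_i g_i(R)\ge\prod_i\Ex g_i(R)$. If $g$ is decreasing
and $g'$ is increasing, then $\Ex[g(R)g'(R)]\le \Ex g(R)\,\Ex g'(R)$.
\end{thm}

Throughout this section $k\ge 6$ is an integer, and we put
$$p:=\frac2k\qquad\text{and}\qquad\beta:=1-\frac1k=1-\frac p2 .$$
Then $1-p\le\beta^2$ and $1/3\le\beta^k\le 1/e$. For a set $X$ of vertices of a
digraph let
$$\Phi(X):=\sum_{v\in X}\beta^{|N^+(v)\cap X|}.$$
This depends only on the subdigraph induced by~$X$.

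Our first lemma shows that, on average, deleting $I_R(y)$ does not increase~$\Phi$.
This is the case $\theta=1$, in which the hypothesis holds trivially. We also need
that it remains true if we favour outcomes where $I_R(y)$ is small.

\begin{lemma}\label{lemma:weight}
Let $\vH$ be a digraph with vertex set $V$ and let $R$ be a $p$-random subset
of~$V$. Suppose that $0<\theta\le1$ and that $\Ex\,\theta^{|I_R(u)|}\ge1/2$ for all
$u\in V$. Let $y\in V$ and $C:=I_R(y)$. Then
\begin{itemize}
\item[{\rm(i)}] $\Ex\big[\theta^{|C|}\,\one_{v\notin C}\,\beta^{-|N^+(v)\cap C|}\big]
\le\Ex\,\theta^{|C|}$ for every $v\in V$,
\item[{\rm(ii)}] $\Ex\big[\theta^{|C|}\,\Phi(V\setminus C)\big]
\le\Phi(V)\,\Ex\,\theta^{|C|}$.
\end{itemize}
\end{lemma}

\begin{proof}
We obtain (ii) by multiplying (i) by $\beta^{|N^+(v)|}$ and summing over~$v$. To
prove~(i), put $W:=N^+(v)$. We may assume that $y\notin W\cup\{v\}$, as otherwise $v$
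always lies in~$C$. Fix a possible value $A$ of $I_{R\setminus W}(y)$ and let
$\mathcal A$ be the event that $I_{R\setminus W}(y)=A$. It suffices to prove (i) with
both expectations conditioned on~$\mathcal A$.

For any $Q\subseteq V$ we have $I_Q(y)=A$ if and only if $I_{Q\cap A}(y)=A$. Indeed,
either equation implies that every $Q$-dipath ending at $y$ lies within $A$, as we
see by applying~\eqref{eq:closed} backwards along the dipath, and so
$I_Q(y)=I_{Q\cap A}(y)$. Hence $\mathcal A$ depends only on $R\cap(A\setminus W)$.
Put $U:=A\cap W$. Conditional on $\mathcal A$, the vertices of $U\cup(V\setminus A)$
therefore still lie in $R$ independently with probability~$p$.

We claim that if $\mathcal A$ holds then
\begin{equation}\label{eq:cover}
A\subseteq C\subseteq A\cup\bigcup_{u\in U\cap R}I_{R\setminus A}(u).
\end{equation}
The first inclusion is clear. For the second, let $z\in C\setminus A$, take an
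$R$-dipath from $z$ to $y$, and let $u$ be its first vertex in~$A$. The predecessor
of $u$ is not in $A=I_{R\setminus W}(y)$. So~\eqref{eq:closed} shows that $u\ne y$
and $u\notin R\setminus W$. Being an inner vertex, $u$ lies in $R$, and thus
$u\in U\cap R$. The segment from $z$ to $u$ is an $(R\setminus A)$-dipath, which
proves~\eqref{eq:cover}.

Suppose that $\mathcal A$ holds. If $U\cap R\ne\emptyset$ then $v\in C$
by~\eqref{eq:closed}, while if $U\cap R=\emptyset$ then $C=A$ by~\eqref{eq:cover}.
Therefore
\begin{equation}\label{eq:left}
\Ex\big[\theta^{|C|}\one_{v\notin C}\beta^{-|W\cap C|}\,\big|\,\mathcal A\big]
\le\theta^{|A|}(1-p)^{|U|}\beta^{-|U|}\le\theta^{|A|}\beta^{|U|}.
\end{equation}
For $u\in U$ let $g_u:=\theta^{|I_{R\setminus A}(u)|}$ if $u\in R$, and $g_u:=1$
otherwise. This is a decreasing function of $R\cap(U\cup(V\setminus A))$. Since
$u\in A$, the event $u\in R$ is independent of $R\setminus A$, and so
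$$\Ex g_u=1-p+p\,\Ex\,\theta^{|I_{R\setminus A}(u)|}
\ge1-p+p\,\Ex\,\theta^{|I_R(u)|}\ge\beta .$$
Now~\eqref{eq:cover} and Theorem~\ref{thm:Harris} give
$$\Ex\big[\theta^{|C|}\,\big|\,\mathcal A\big]\ge\theta^{|A|}\,\Ex\prod_{u\in U}g_u
\ge\theta^{|A|}\beta^{|U|}.$$
Together with~\eqref{eq:left} this proves~(i).
\end{proof}

Next we show that if no large subset improves on the value of $|X|\Phi(X)$, then some
vertex has a good chance of being reached from most of the digraph.

\begin{lemma}\label{lemma:hub}
Let $\vH$ be a digraph whose vertex set $V$ has size $m\ge1$, and let $R$ be a
$p$-random subset of~$V$. Suppose that $|X|\Phi(X)\ge m\Phi(V)$ for all
$X\subseteq V$ with $|X|\ge m/8$. Then $\pr(|I_R(y)|>m/2)\ge1/4$ for some $y\in V$.
\end{lemma}

\begin{proof}
The function $\lambda\mapsto\min_{u\in V}\Ex\,e^{-\lambda|I_R(u)|/m}$ is continuous,
equals $1$ at $\lambda=0$, and tends to $0$ as $\lambda\to\infty$. Choose $\lambda>0$
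for which it equals $1/2$, and let $y$ attain the minimum. Put
$$C:=I_R(y),\qquad \xi:=|C|/m\qquad\text{and}\qquad\rho:=\pr(\xi>1/2).$$
If $\xi\le7/8$, then our assumption gives
$\Phi(V\setminus C)\ge\Phi(V)/(1-\xi)\ge(1+\xi)\Phi(V)$. By the choice of $\lambda$
we may apply Lemma~\ref{lemma:weight}(ii) with $\theta:=e^{-\lambda/m}$, which yields
$$\Ex\big[e^{-\lambda\xi}(1+\xi)\one_{\xi\le7/8}\big]\le\Ex\,e^{-\lambda\xi}.$$
Subtracting $\Ex[e^{-\lambda\xi}\one_{\xi\le7/8}]$ from both sides gives the middle
inequality in
$$e^{-\lambda/2}\,\Ex\big[\xi\one_{\xi\le1/2}\big]
\le\Ex\big[\xi e^{-\lambda\xi}\one_{\xi\le7/8}\big]
\le\Ex\big[e^{-\lambda\xi}\one_{\xi>7/8}\big]\le e^{-7\lambda/8}\rho .$$
Since $1-e^{-\lambda\xi}\le\min\{1,\lambda\xi\}$ and
$\lambda e^{-3\lambda/8}\le 8/(3e)<1$, it follows that
$$\frac12=\Ex\big[1-e^{-\lambda\xi}\big]
\le\rho+\lambda\,\Ex\big[\xi\one_{\xi\le1/2}\big]
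\le\rho+\lambda e^{-3\lambda/8}\rho\le2\rho .$$
So $\rho\ge1/4$.
\end{proof}

We can now find the subdigraph in which the subdivision will be built. Its vertex set
minimizes $|X|^2\Phi(X)$. The extra factor $|X|$ ensures that if we delete a few
vertices and then minimize $|X|\Phi(X)$, most vertices survive. This is how
Lemma~\ref{lemma:hub} yields many vertices rather than just one.

\begin{lemma}\label{lemma:subgraph}
Let $\vG$ be a digraph of order $n$ with $\delta^+(\vG)\ge d\ge20k\log_2(2n/d)$. Then
there are a subdigraph $\vH$ of $\vG$ and a set $Z\subseteq V(\vH)$ such that
\begin{itemize}
\item[{\rm(i)}] $|Z|\ge k/10$,
\item[{\rm(ii)}] if $x\in V(\vH)$, $y\in Z$ and $R$ is a $p$-random subset of
$V(\vH)$, then with probability at least $1/7$ there is an $R$-dipath from $x$ to $y$
in~$\vH$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $L:=\log_2(2n/d)\ge1$ and $a:=d/k\ge20L$, so that $n/k=2^{L-1}a$. As $a-3\ln a$
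increases for $a\ge3$, we have
$$a-3\ln(n/k)\ge20L-3\ln(20L)-3(L-1)\ge20L-9-6(L-1)>10 .$$
Choose $V\subseteq V(\vG)$ to minimize $|V|^2\Phi(V)$ subject to $|V|\ge k$. Put
$m:=|V|$ and $\vH:=\vG[V]$. Since $n>d\ge k$, the set $V(\vG)$ is a candidate for
$V$, and so $m^2\Phi(V)\le n^3\beta^d\le n^3e^{-a}\le e^{-10}k^3$. As $m\ge k$ and
$e^{-10}<3^{-9}\le\beta^{9k}$, we get
\begin{equation}\label{eq:small}
\Phi(V)<k\beta^{9k}.
\end{equation}
On the other hand $\Phi(V)\ge k\beta^m$, so $m>9k$. For each $x\in V$ we may
therefore compare $V$ with $V\setminus\{x\}$ to obtain
$$\Phi(V)\le\Phi(V\setminus\{x\})
\le\beta^{-1}\big(\Phi(V)-\beta^{|N^+(x)\cap V|}\big).$$
Thus $\beta^{|N^+(x)\cap V|}\le\Phi(V)/k$, and \eqref{eq:small} implies that
\begin{equation}\label{eq:degree}
\delta^+(\vH)>9k .
\end{equation}

From now on $R$ is a $p$-random subset of $V$, and $I_R(y)$ and $N^+(x)$ refer
to~$\vH$. Define
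$$Z:=\big\{y\in V:\ \pr(|I_R(y)|>9m/20)\ge1/4\big\}.$$
Suppose that (i) fails. Then $|V\setminus Z|\ge k$ and
$\beta^{|Z|}\ge1-|Z|/k\ge9/10$. Choose $V'\subseteq V\setminus Z$ to minimize
$|V'|\Phi(V')$ subject to $|V'|\ge k$, and put $m':=|V'|$. The choices of $V'$ and
$V$ give
$$m'\Phi(V')\le m\Phi(V\setminus Z)\le m\beta^{-|Z|}\Phi(V)
\qquad\text{and}\qquad (m')^2\Phi(V')\ge m^2\Phi(V).$$
Dividing, we find that $m'\ge\beta^{|Z|}m\ge9m/10>8k$. So all subsets of $V'$ of size
at least $m'/8$ were candidates for $V'$, and Lemma~\ref{lemma:hub} applies to
$\vG[V']$ and the random set $R\cap V'$. It yields a vertex $y\in V'$ with
$\pr(|I_R(y)|>m'/2)\ge1/4$. But $m'/2\ge9m/20$, so $y\in Z$. This contradiction
proves~(i).

To prove (ii), fix $x\in V$ and $y\in Z$. Put $C:=I_R(y)$ and
$q:=\pr(|V\setminus C|<k)$. Whenever $|V\setminus C|\ge k$, the choice of $V$ gives
$$\frac{\Phi(V\setminus C)}{\Phi(V)}\ge\frac{m^2}{(m-|C|)^2}\ge1 .$$
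If in addition $|C|>9m/20$, this ratio exceeds $(20/11)^2>3$. The two conditions hold
simultaneously with probability at least $1/4-q$. By Lemma~\ref{lemma:weight}(ii)
with $\theta=1$, the ratio has expectation at most~$1$. Hence $1\ge(1-q)+2(1/4-q)$,
that is, $q\ge1/6$.

If $|V\setminus C|<k$, then $|N^+(x)\cap C|>8k$ by~\eqref{eq:degree}. Moreover,
Lemma~\ref{lemma:weight}(i) with $\theta=1$ and Markov's inequality show that
$$\pr\big(x\notin C\text{ and }|N^+(x)\cap C|>8k\big)\le\beta^{8k}\le e^{-8}.$$
So $\pr(x\in C)\ge1/6-e^{-8}>1/7$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Put $t:=|\vF|+e(\vF)\ge1$. (For the complete digraph of order $\ell$ we have
$t=\ell^2$, so the second assertion follows from the first.) Let $\vH$ and $Z$ be
given by Lemma~\ref{lemma:subgraph} with $k:=32t$. Since $|Z|\ge t$, we may identify
the vertices of $\vF$ with distinct vertices of~$Z$. Colour the vertices of $\vH$
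independently and uniformly at random with $16t$ colours. Each of the colour classes
$R_1,\dots,R_{16t}$ is a $p$-random subset of $V(\vH)$.

Consider an edge $xy$ of~$\vF$. Call colour $i$ \emph{good for $xy$} if
$x\in I_{R_i}(y)$, and let $Y$ be the number of such colours. Define a decreasing
function $g$ by $g(R):=1/2$ if $x\in I_R(y)$ and $g(R):=1$ otherwise. Then
$\Ex g(R_i)\le13/14$ by Lemma~\ref{lemma:subgraph}(ii). For all $j\le16t$ we have
\begin{equation}\label{eq:negative}
\Ex\prod_{i\le j}g(R_i)\le\Ex g(R_j)\cdot\Ex\prod_{i<j}g(R_i).
\end{equation}
This is a standard instance of negative dependence (cf.~\cite{DR}). To check it,
generate the colouring as follows. Choose a $p$-random set $R_j$ and, independently,
a uniformly random colouring of all of $V(\vH)$ with the other $16t-1$ colours. If
its classes are $Q_i$, put $R_i:=Q_i\setminus R_j$ for $i\ne j$. The expectation of
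$\prod_{i<j}g(Q_i\setminus R_j)$ over the $Q_i$ is an increasing function of $R_j$,
so \eqref{eq:negative} follows from Theorem~\ref{thm:Harris}.

Iterating~\eqref{eq:negative} gives
$\Ex\,2^{-Y}\le(13/14)^{16t}\le e^{-8t/7}<3^{-t}$, and thus
$\pr(Y\le t-1)\le2^{t-1}3^{-t}$. As $\vF$ has at most $t$ edges and $t2^{t-1}<3^t$,
there is a colouring in which every edge of $\vF$ has at least $t$ good colours. At
least $t-|\vF|=e(\vF)$ of these do not appear on $V(\vF)$. Hence we can assign
distinct good colours to the edges of $\vF$ without using any colour which appears on
$V(\vF)$. For each edge $xy$ take a dipath from $x$ to $y$ whose inner vertices all
have the colour assigned to~$xy$. These dipaths form a subdivision of~$\vF$.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}

Let $h\ge1$. The \emph{dyadic intervals} are $\{1,\dots,2^h\}$ and all the intervals
obtained from it by repeated halving, down to singletons. Any two of them are nested
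or disjoint. A dyadic interval $J\ne\{1,\dots,2^h\}$ is called \emph{proper}. It is
then one half of a dyadic interval, and we write $J^*$ for the element of the other
half which is next to~$J$. For example, $\{1,2\}^*=3$ and $\{3,4\}^*=2$.

\begin{lemma}\label{lemma:example}
For all integers $d,h\ge1$ there is a digraph $\vG$ with at most $3d2^h$ vertices and
$\delta^+(\vG)\ge d$ in which every subdivision of a complete digraph has at most
$11\sqrt{\lceil d/h\rceil}$ branch vertices.
\end{lemma}

\begin{proof}
Put $s:=\lceil d/h\rceil\le d$. The vertex set of $\vG$ is the disjoint union of the
following \emph{classes}: a set $A_i$ of size $d$ for each $1\le i\le2^h$, and a set
$B_J$ of size $s$ for each proper dyadic interval~$J$. We include all edges from
$A_i$ to $B_J$ whenever $i\in J$, and all edges from $B_J$ to $A_{J^*}$. There are
$2^{h+1}-2$ proper dyadic intervals and each $i$ lies in $h$ of them. So
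$|\vG|\le3d2^h$ and $\delta^+(\vG)\ge\min\{hs,d\}=d$.

For a dyadic interval $J$, let $V_J$ be the union of all $A_i$ with $i\in J$ and all
$B_K$ with $K\subseteq J$. Let $S_J$ be the set of vertices outside $V_J$ which have
an outneighbour in~$V_J$. We claim that
\begin{equation}\label{eq:boundary}
\text{$S_J$ is the union of at most two classes $B_K$, and so $|S_J|\le2s$.}
\end{equation}
Indeed, if $K\subseteq J$ then all inneighbours of $B_K$ lie in~$V_J$. So $S_J$ is
the union of those $B_K$ for which $K\not\subseteq J$ and $K^*\in J$. As
$K^*\in J\setminus K$, any such $K$ is disjoint from~$J$. Write $J=\{a,\dots,b\}$. If
$K$ lies to the left of $J$, then $K$ ends at $a-1$ and $K^*=a$. Thus $K$ is the left
half of the smallest dyadic interval containing $a-1$ and $a$, which determines~$K$.
By symmetry there is also at most one such $K$ to the right of~$J$. This
proves~\eqref{eq:boundary}.

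Now consider a subdivision in $\vG$ of a complete digraph of order $\ell$, and put
$r:=2\sqrt s$. All inneighbours of $A_i$ lie in $S_{\{i\}}$, so every dipath between
two vertices of $A_i$ has an inner vertex in~$S_{\{i\}}$. All outneighbours of $B_J$
lie outside $V_J$, so every dipath between two vertices of $B_J$ has an inner vertex
in~$S_J$. Hence if a class contains $z$ branch vertices, then $z(z-1)\le2s$
by~\eqref{eq:boundary}, and so $z\le r$.

We may assume that $\ell>r$. Let $J$ be a minimal dyadic interval for which $V_J$
contains more than $r$ branch vertices. Either $V_J$ consists of two classes, or it
consists of $V_{J'}$, $V_{J''}$ and at most one further class, where $J'$ and $J''$
are the halves of~$J$. In both cases $V_J$ contains at most $3r$ branch vertices.
By~\eqref{eq:boundary}, $S_J$ contains at most $2r$ of them. Let $w$ be the number of
branch vertices outside $V_J\cup S_J$. Every dipath from one of these to a branch
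vertex in $V_J$ has an inner vertex in $S_J$, so $wr\le2s$. Altogether,
$\ell\le5r+2s/r=11\sqrt s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:example}]
Put $L:=\log_2(2n/d)$. It suffices to find a suitable digraph with at most $n$
vertices, since we can then add vertices of outdegree $d$ and indegree~$0$. These lie
in no subdivision of a complete digraph of order at least~$2$.

If $2d\le n<6d$, then $L<4$, and we take the complete bipartite digraph with two
classes of size~$d$. If a subdivision of a complete digraph has $z$ branch vertices
in one class, then $z(z-1)\le d$ and so $z\le\sqrt{2d}$. Thus
$f(n,d)\le2\sqrt{2d}\le6\sqrt{d/L}$.

If $n\ge6d$, we apply Lemma~\ref{lemma:example} with
$h:=\lfloor\log_2(n/(3d))\rfloor\ge1$. Then $3d2^h\le n$ and $L<h+4\le5h$. Therefore
$$f(n,d)\le11\sqrt{\lceil5d/L\rceil}\le11\sqrt5\,\sqrt{\lceil d/L\rceil}
\le25\big\lceil\sqrt{d/L}\,\big\rceil ,$$
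which completes the proof.
\end{proof}

\end{document}
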